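# Baumgartner's conjecture on measurable filters and iterated logarithms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baumgartner's conjecture states that, for every Lebesgue measurable filter on $\omega$, there are finite sets $S_n$ with $\sum_n 2^{-|S_n|}<\infty$ such that each member of the filter contains infinitely many of them. Talagrand refuted it under the Continuum Hypothesis. We refute it in ZFC, with an $F_\sigma$ P-filter. We also determine what survives for definable filters. If the weight $1/2$ of the point $n$ is replaced by a nonincreasing weight $p_n$, then the statement holds for all analytic filters iff $p_n=O(1/\ln\cdots\ln n)$ for some fixed number of logarithms. Both directions come from finite combinatorics: the largest spread of an $r$-wise intersecting family of sets of size at most $w$ lies between powers of two iterated logarithms of $w$, whose depths tend to infinity with $r$.

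## 1. Introduction

A filter on $\omega$ (always proper and containing the cofinite sets) is a subset of the Cantor space, and by the zero-one law it is either null or non-measurable. The simplest certificate that a filter is null comes from the Borel–Cantelli lemma. It is a sequence of finite sets $S_n$, with $\sum_n2^{-|S_n|}<\infty$, such that every member of the filter contains infinitely many $S_n$. A conjecture attributed to Baumgartner says that every measurable filter has such a certificate.

Bartoszyński [Bar92] characterized the measurable filters by a weaker condition, in which the events "$X\supseteq S_n$" are replaced by arbitrary increasing events with disjoint finite supports (see also [Tal13]). Talagrand showed by a transfinite recursion that the conjecture itself fails under CH (see [Bar92, Thm. 2.8] and [Tal95]). This leaves two questions: whether the conjecture is consistent with ZFC, and whether it holds for Borel filters. As far as we know, both have remained open. We answer both, and we measure exactly how far the conjecture is from being true for Borel filters.

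Given a sequence $p=\langle p_n:n<\omega\rangle$ in $(0,1]$ and a finite $S\subseteq\omega$, write $p_S:=\prod_{i\in S}p_i$. Say that a filter $F$ has *property $B_p$* if there is a family $G$ of finite sets such that $\sum_{S\in G}p_S<\infty$ and each $X\in F$ contains infinitely many members of $G$. Baumgartner's conjecture concerns the constant sequence $1/2$.

**Theorem A.** *There is an $F_\sigma$ P-filter that does not have property $B_p$ for any constant $p>0$. In particular, ZFC refutes Baumgartner's conjecture.*

The property becomes weaker as $p$ decreases. Our main result locates the point where it starts to hold for all definable filters. Put $L_0(x):=\max\{1,x\}$ and $L_{j+1}(x):=\max\{1,\ln L_j(x)\}$.

**Theorem B.** *Let $p$ be a nonincreasing sequence in $(0,1]$. Then the following statements are equivalent.*

1. *Every analytic filter has property $B_p$.*
2. *Every $F_\sigma$ P-filter has property $B_p$.*
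3. *There is some $j<\omega$ such that the sequence $p_nL_j(n)$ is bounded.*

For example, the weights $1/L_{100}(n)$ work for every Borel filter, while the weights $1/\log^*n$ do not. Some definability is necessary: under CH, a measurable filter can fail the property already for $p_n=1/L_2(n)$ (Theorem 6.1).

Theorem B has a finite counterpart. A family is *$r$-wise intersecting* if any $r$ of its members, not necessarily distinct, have a common point. A random set $\mathbf X$ is *$\kappa$-spread* if $\mathbb P(S\subseteq\mathbf X)\le\kappa^{-|S|}$ for every $S$. Let $\kappa_r(w)$ be the supremum of those $\kappa$ for which some finite $r$-wise intersecting family of sets of size at most $w$ has a $\kappa$-spread random member.

The case $r=2$ arose in work on sunflowers, where it was shown that $\kappa_2(w)$ lies between constant multiples of $\ln w/\ln\ln w$ and $\ln w$ [LSZ19, ALWZ21]. Intersecting independent copies of $\mathbf X$ bounds $\kappa_r(w)$ by a fractional power of $\ln w$. The true order is much smaller.

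**Theorem C.** *For each $r\ge2$ there is a constant $C_r$ such that, for all large $w$,*
$$2^{-r}\,L_{r-1}(w)^{1/2}\ \le\ \kappa_r(w)\ \le\ C_r\,L_{\lfloor\log_2r\rfloor}(w)^3.$$

The lower bound iterates the two-level example of [LSZ19, ALWZ21], and it yields the counterexamples in Theorems A and B. Most of the work goes into the upper bounds. They rest on a coupling theorem (Theorem 4.3). Roughly, if a family has no cheap cover at density $p$, then one of its members $\mathbf X$ can be chosen so that its intersection with a uniformly random set is $\exp(cp^{-1/3})$-spread, even conditionally on $\mathbf X$.

The Kahn–Kalai theorem [FKNP21, PP24a] and the selector theorems [PP24b, Pha24] control the size, or a linear weight, of such an intersection. We need to control all its subsets at once. Two ideas from earlier work enter the proof. The first is the truncation argument of Bednorz, Martynek and Meller [BMM22] for the selector theorem of Park and Pham. The second is the observation of Hua, Song and Tudose [HST26], made in their solution of Talagrand's convexity problem, that a coupling of maximal entropy has log-concave conditional laws. We apply it to a Beta distribution instead of a Gaussian one, and this produces the exponential gain. A different coupling theorem for spread sets, which we do not use, is due to Li [Li26].

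**Structure of the paper.** Section 2 fixes notation. Section 3 contains the constructions, which prove Theorem A, the implication (2)⇒(3) of Theorem B, and the lower bound in Theorem C. The coupling theorem is proved in Section 4, and in Section 5 we use it to finish the proofs of Theorems B and C. Section 6 deals with arbitrary measurable filters, and Section 7 lists open questions.

## 2. Covers and their cost

Throughout, $I$ is a finite or infinite subset of $\omega$. For $r\in(0,1]^I$, let $\mu_r$ be the law of the random subset of $I$ that contains each $i$ independently with probability $r_i$, and let $\mu:=\mu_{1/2}$. A number is identified with the corresponding constant sequence, and $p_\emptyset=1$.

**Definition 2.1.** For $G\subseteq[I]^{<\omega}$ and $p\in(0,1]^I$, put
$$\langle G\rangle:=\{X\subseteq I:(\exists S\in G)\ S\subseteq X\},\qquad \|G\|_p:=\sum_{S\in G}p_S.$$
We say that $G$ *covers* $A\subseteq\mathcal P(I)$ if $A\subseteq\langle G\rangle$, and we define
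$$\operatorname{cost}_p(A):=\inf\{\|G\|_p: G\text{ covers }A\}.$$

**Fact 2.2.**

(a) *A filter $F$ has property $B_p$ iff $\operatorname{cost}_p(F)=0$.*

(b) *If a filter has property $B_q$ and $p_n\le q_n$ for all but finitely many $n$, then it has property $B_p$.*

(c) *If a random member $\mathbf X$ of $A$ satisfies $\mathbb P(S\subseteq\mathbf X)\le p_S$ for all finite $S$, then $\operatorname{cost}_p(A)=1$.*

(d) *If $A_0\subseteq A_1\subseteq\cdots$ are families of finite sets and $\operatorname{cost}_p(A_N)\le c$ for all $N$, then $\operatorname{cost}_p(\bigcup_NA_N)\le c$.*

*Proof.* (a) A witness to $B_p$ still covers $F$ after finitely many of its members are removed, so the cost is $0$. Conversely, let $G_k$ cover $F$ with $\|G_k\|_p<2^{-k}$. Each $X\in F$ contains members $S$ of $\bigcup_kG_k$ with $p_S$ arbitrarily small, so this union witnesses $B_p$.

(b) Suppose that $p_n\le q_n$ for $n\ge m$. If $G$ covers $F$, then so does $G\cap\mathcal P(\omega\setminus m)$, because $X\setminus m\in F$ for $X\in F$. Now use (a).

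(c) If $G$ covers $A$, then $1\le\sum_{S\in G}\mathbb P(S\subseteq\mathbf X)\le\|G\|_p$. The cover $\{\emptyset\}$ gives equality.

(d) Choose covers $G_N$ of $A_N$ with $\|G_N\|_p\le c+2^{-N}$, and let $G$ be the pointwise limit of a subsequence. Then $\|G\|_p\le c$ by Fatou's lemma. A finite set has only finitely many subsets, so $G$ covers $\bigcup_NA_N$. ∎

We use two classical results. Analytic sets are measurable with respect to every Borel probability measure [Kec95, Thm. 21.10]. Integrating a log-concave function over some of its variables gives a log-concave function of the remaining ones [Pré73].

## 3. Filters without cheap covers

We first build intersecting families with large spread. Write $\exp^{(j)}$ for the $j$-th iterate of the exponential function.

**Lemma 3.1.** *Let $k\ge9$ and $r\ge1$ be integers. There is an $r$-wise intersecting family $A_r$ on a set of $N_r$ points, where $k^2\le N_r^2\le\exp^{(r-1)}(k^2)$, that has a $(k/2^{r-1})$-spread random member.*

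*Proof.* Let $A_1$ consist of the singletons of a set of size $N_1:=k$. A uniformly chosen singleton is $k$-spread.

Assume that we have $A_r$ and its random member, and put $\rho:=2^{r-1}/k$ and $M:=k^{N_r}$. The new ground set consists of $M$ disjoint copies of the old one, which we call rows. Let $A_{r+1}$ be the family of sets that contain one full row and whose trace on every other row belongs to $A_r$.

Given $X_0,\dots,X_r\in A_{r+1}$, consider a full row of $X_0$. Each of $X_1,\dots,X_r$ contains a member of $A_r$ in this row, so all $r+1$ sets have a common point.

Define $\mathbf X\in A_{r+1}$ by choosing the full row uniformly and placing independent copies of the old random member in the other rows. Fix a set $S$ and condition on the full row. If this row misses $S$, then the probability of $S\subseteq\mathbf X$ is at most $\rho^{|S|}$. Otherwise it is at most $\rho^{|S|}k^{N_r}=M\rho^{|S|}$, because $1/\rho\le k$. At most $|S|$ rows meet $S$, so
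$$\mathbb P(S\subseteq\mathbf X)\le(1+|S|)\rho^{|S|}\le(2\rho)^{|S|}.$$

Finally, $N_{r+1}=N_rk^{N_r}\le k^{2N_r}$. Since $4\ln k\le k\le N_r$, we obtain $N_{r+1}^2\le\exp(N_r^2)$. ∎

Taking $k=\lfloor L_{r-1}(w)^{1/2}\rfloor$ proves the lower bound in Theorem C. Placing these families on disjoint blocks gives the required filters.

**Theorem 3.2.** *Let $p$ be a nonincreasing sequence in $(0,1]$ such that $p_nL_j(n)$ is unbounded for every $j$. Then there is an $F_\sigma$ P-filter $F$ with $\operatorname{cost}_p(F)=1$.*

*Proof.* We choose $0=n_0<n_1<\cdots$ by recursion. Given $n_{r-1}$, there are arbitrarily large $n$ with $p_nL_r(n)\ge1$. Let $n_r$ be such an $n$, large enough that $n-\sqrt n\ge n_{r-1}$ and that $k:=\lceil2^rL_r(n)\rceil$ satisfies $k\ge9$ and $\exp^{(r-1)}(k^2)\le n$. This is possible because $L_r(n)^2=o(L_{r-1}(n))$.

By Lemma 3.1, there is an $r$-wise intersecting family $A_r$ on a set $I_r\subseteq[n_{r-1},n_r)$ with a $(k/2^{r-1})$-spread random member $\mathbf X_r$. For $i\in I_r$ we have
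$$2^{r-1}/k\le p_{n_r}/2\le p_i/2. \tag{3.1}$$
In particular, every point of $I_r$ is omitted by some member of $A_r$.

For $Y\subseteq I_r$, let $\varphi_r(Y)$ be the least $s\ge0$ such that $Y\cap X_1\cap\dots\cap X_s=\emptyset$ for some $X_1,\dots,X_s\in A_r$. The function $\varphi_r$ is finite, monotone and subadditive. Moreover, $\varphi_r(I_r)>r$, while $\varphi_r(I_r\setminus X)\le1$ for $X\in A_r$. Define
$$\varphi(Y):=\sum_{r\ge1}r^{-2}\varphi_r(Y\cap I_r),\qquad J:=\{Y\subseteq\omega:\varphi(Y)<\infty\}.$$

The function $\varphi$ is lower semicontinuous and countably subadditive, and $\varphi(\omega)=\infty$. Hence $J$ is a proper $F_\sigma$ ideal containing the finite sets. Given $Y_m\in J$ for $m<\omega$, we can remove a finite set from each $Y_m$ so that $\varphi(Y_m)<2^{-m}$, and then $\bigcup_mY_m\in J$. Thus $J$ is a P-ideal. Let $F$ be its dual filter.

Take the $\mathbf X_r$ independent and put $\mathbf X:=\bigcup_r\mathbf X_r$. Then $\varphi(\omega\setminus\mathbf X)\le\sum_rr^{-2}<\infty$, so $\mathbf X\in F$. By (3.1), $\mathbb P(S\subseteq\mathbf X)\le p_S$ for all finite $S$. Fact 2.2(c) finishes the proof. ∎

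This proves (2)⇒(3) in Theorem B.

*Proof of Theorem A.* Let $\log^*n$ be the least $j\ge1$ with $L_j(n)=1$. This function is nondecreasing, tends to infinity, and is $o(L_j(n))$ for every $j$. Apply Theorem 3.2 to $p_n:=1/\log^*n$. By Fact 2.2(a) and (b), the resulting filter fails $B_c$ for every constant $c>0$. Being Borel, it is measurable. ∎

## 4. A coupling theorem

In this section $I$ is finite. We start with a selector lemma in which each point has its own tolerance $\gamma_i$. The proof adapts the truncation argument of [BMM22].

**Lemma 4.1.** *Let $0<\delta\le1/(2e)$, and let $p,r,\gamma\in(0,1]^I$ satisfy $p_i\le\delta r_i\gamma_i$. Let $A\subseteq\mathcal P(I)$ and, for each $X\in A$, let $u^X\in[0,\infty)^I$ vanish outside $X$. Call $W\subseteq I$ bad if*
$$\sum_{i\notin W}u^X_i>\sum_{i\in I}\gamma_iu^X_i\qquad\text{for all }X\in A.$$
*Then $\mu_r(\{W:W\text{ is bad}\})\cdot\operatorname{cost}_p(A)\le2e\delta$.*

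*Proof.* For $X\in A$, $W\subseteq I$ and $\theta\ge0$, put
$$f_{X,W}(\theta):=\sum_{i\in I}\min\{u_i^X,\theta\}\,(\mathbf 1_{i\notin W}-\gamma_i).$$
Let $W$ be bad. Then $f_{X,W}$ is continuous and piecewise linear, vanishes at $0$, and is positive for large $\theta$. Let $\theta(X,W)$ be its largest zero, and let
$$H(X,W):=\{i:u_i^X>\theta(X,W)\}\subseteq X.$$
The right derivative at $\theta(X,W)$ is positive, which means that
$$|H(X,W)\setminus W|>\sum_{i\in H(X,W)}\gamma_i. \tag{4.1}$$
Let $G(W)$ be the family of $\subseteq$-minimal sets among the sets $H(X,W)\setminus W$ for $X\in A$. It covers $A$, and its members are nonempty and disjoint from $W$.

For $Z\subseteq I$ and $t\ge1$, let $\mathcal T(Z,t)$ be the family of $t$-element sets $T\subseteq Z$ such that $Z\setminus T$ is bad and $T\in G(Z\setminus T)$. We claim that
$$\sum_{T\in\mathcal T(Z,t)}\gamma_T\le e^t. \tag{4.2}$$
Assume that $\mathcal T(Z,t)$ is nonempty and fix a member $T'$. Write $W':=Z\setminus T'$ and choose $X\in A$ with $T'=H(X,W')\setminus W'$. Put $H:=H(X,W')\subseteq Z$ and $\theta:=\theta(X,W')$.

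Consider any $T\in\mathcal T(Z,t)$, and let $W:=Z\setminus T$. Since $u^X_i>\theta$ for $i\in T'$,
$$f_{X,W}(\theta)=f_{X,Z}(\theta)+\sum_{i\in T}\min\{u_i^X,\theta\}\le f_{X,Z}(\theta)+t\theta=f_{X,W'}(\theta)=0.$$
Therefore $\theta(X,W)\ge\theta$, and so $H(X,W)\setminus W\subseteq H\setminus W=H\cap T$. The minimality of $T$ in $G(W)$ gives $T\subseteq H$. By (4.1), $\sum_{i\in H}\gamma_i<t$. Hence the sum in (4.2) is at most $t^t/t!\le e^t$, as claimed.

If $Z$ is the disjoint union of $W$ and $T$, then $\mu_r(\{W\})\,p_T\le\mu_r(\{Z\})\,\delta^{|T|}\gamma_T$. Thus
$$\sum_{W\text{ bad}}\mu_r(\{W\})\,\|G(W)\|_p\le\sum_Z\mu_r(\{Z\})\sum_{t\ge1}(e\delta)^t\le2e\delta.$$
Each $\|G(W)\|_p$ is at least $\operatorname{cost}_p(A)$, so the lemma follows. ∎

The next lemma turns bounds on the means of the coordinates into a joint exponential tail bound. The gain comes from the factor $\prod_ix_i$ in the density.

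**Lemma 4.2.** *Let $\xi$ be a random vector in $(0,1)^s$ with density $\phi(x)=\psi(x)\prod_ix_i(1-x_i)$, where $\psi$ is positive, smooth and log-concave on $[0,1]^s$. Let $m_i:=\mathbb E\xi_i$. Then*
$$\mathbb E\exp\Big(\sum_i\frac{\xi_i}{4m_i}\Big)\le5^s.$$

*Proof.* Let $V:=-\ln\phi$. Both $V$ and $V(x)+\sum_i\ln x_i$ are convex on $(0,1)^s$. The tangent inequality for the second function, together with $z-1-\ln z\ge z/2-\ln2$, gives
$$V(y)\ge V(x)+\langle\nabla V(x),y-x\rangle+\sum_i\frac{y_i}{2x_i}-s\ln2 \qquad(x,y\in(0,1)^s).$$
Put $x=\xi$ and take expectations. All terms are integrable, because $\phi V$, $\phi\nabla V=-\nabla\phi$ and $\phi/x_i$ are bounded. Since $\phi$ vanishes on the boundary of the cube, integration by parts gives $\mathbb E\nabla V(\xi)=0$ and $\mathbb E\langle\nabla V(\xi),\xi\rangle=s$. By Jensen's inequality, $\mathbb EV(\xi)\ge V(m)$ and $\mathbb E(1/\xi_i)\ge1/m_i$. Writing $h(y):=\sum_iy_i/(4m_i)$, we obtain
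$$V(m)\le V(y)-2h(y)+s\ln(2e).$$
By convexity,
$$V\Big(\frac{y+m}2\Big)\le V(y)-h(y)+\frac s2\ln(2e),$$
that is, $\phi(y)e^{h(y)}\le(2e)^{s/2}\phi((y+m)/2)$. Integrating over $y$ yields $\mathbb Ee^{h(\xi)}\le(2e)^{s/2}2^s\le5^s$. ∎

We now combine the two lemmas. The variational problem below is a version, with inequality constraints, of the one used in [HST26, Sec. 4].

**Theorem 4.3.** *Let $0<\delta\le1/(2e)$, $q\in(0,1/2]^I$ and*
$$0<p_i\le\delta\,\big(60\ln(1/q_i)\big)^{-3}\qquad(i\in I).$$
*Let $A\subseteq\mathcal P(I)$ and $0<\eta<1$ satisfy $\eta\cdot\operatorname{cost}_p(A)>2e\delta$. Then there are jointly distributed random variables $\mathbf R\subseteq I$ and $\mathbf X\in A\cup\{*\}$ such that:*

(a) *$\mathbf R$ has law $\mu$, and $\mathbb P(\mathbf X=*)=\eta$;*

(b) *$\mathbb P(S\subseteq\mathbf R\mid\mathbf X=X)\le q_S$ whenever $S\subseteq X\in A$.*

*Proof.* Put $\gamma_i:=1/(60\ln(1/q_i))<1$. Let $\xi_i$ ($i\in I$) be independent with density $6x(1-x)$ on $(0,1)$, and define
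$$\mathbf W:=\{i:\xi_i\le\gamma_i\},\qquad\mathbf R:=\{i:\xi_i>1/2\}.$$
Then $\mathbf R$ has law $\mu$. The set $\mathbf W$ has law $\mu_r$, where $r_i=3\gamma_i^2-2\gamma_i^3\ge\gamma_i^2$, so $p_i\le\delta r_i\gamma_i$.

For a system $u=\langle u^X_i:i\in X\in A\rangle$ of nonnegative numbers, put
$$\ell_X(x):=\sum_{i\in X}u_i^X(2\gamma_i-x_i).$$
If $\mathbf W$ is not bad for $u$ in the sense of Lemma 4.1, then some $X\in A$ satisfies
$$\sum_{i\in X}u_i^X\xi_i\le\sum_{i\in X}u^X_i\gamma_i+\sum_{i\in X\setminus\mathbf W}u_i^X\le2\sum_{i\in X}u_i^X\gamma_i.$$
So, with $\eta_0:=2e\delta/\operatorname{cost}_p(A)<\eta$, that lemma gives
$$\mathbb P\big(\max_{X\in A}\ell_X(\xi)\ge0\big)\ge1-\eta_0\qquad\text{for every }u. \tag{4.3}$$

*Step 1: a minimization problem.* For $c\in\mathbb R$ and $u$ as above, define
$$Q(x):=1+\sum_{X\in A}e^{c+\ell_X(x)},\qquad\Psi(c,u):=\mathbb E\ln Q(\xi)-(1-\eta)c.$$
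Note that $\ln Q\ge\max\{0,\,c+\max_X\ell_X\}$. Thus $\Psi(c,u)\ge(1-\eta)|c|$ for $c\le0$ and, by (4.3), $\Psi(c,u)\ge(\eta-\eta_0)c$ for $c\ge0$. Considering the event $\mathbf W=I$, which has positive probability, we also get
$$\Psi(c,u)\ge\mathbb P(\mathbf W=I)\,(c+\gamma_iu_i^X)-(1-\eta)c\qquad(i\in X\in A).$$
Hence the sublevel sets of $\Psi$ are compact, and $\Psi$ attains its minimum. Fix a minimizer $(c,u)$.

*Step 2: the coupling.* Given $\xi=x$, let $\mathbf X=X$ with probability $e^{c+\ell_X(x)}/Q(x)$ for $X\in A$, and let $\mathbf X=*$ with probability $1/Q(x)$. At the minimizer,
$$0=\frac{\partial\Psi}{\partial c}=\mathbb P(\mathbf X\ne*)-(1-\eta),\qquad0\le\frac{\partial\Psi}{\partial u_i^X}=\mathbb E\big[(2\gamma_i-\xi_i)\mathbf 1_{\mathbf X=X}\big].$$
The equality gives (a). The inequality gives
$$\mathbb E[\xi_i\mid\mathbf X=X]\le2\gamma_i\qquad(i\in X\in A). \tag{4.4}$$

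*Step 3: conditional tails.* Fix a nonempty $S\subseteq X\in A$. Conditionally on $\mathbf X=X$, the density of $\xi$ is proportional to
$$\frac{e^{\ell_X(x)}}{Q(x)}\prod_{i\in I}x_i(1-x_i).$$
The first factor is positive and smooth. It is also log-concave, because $\ln Q$ is convex. By Prékopa's theorem, the conditional density of $\langle\xi_i:i\in S\rangle$ has the form required in Lemma 4.2. That lemma, (4.4) and Markov's inequality give
$$\mathbb P(S\subseteq\mathbf R\mid\mathbf X=X)\le\prod_{i\in S}5e^{-1/(16\gamma_i)}=\prod_{i\in S}5q_i^{15/4}\le q_S,$$
where the last step uses $q_i\le1/2$. ∎

For $A\subseteq\mathcal P(I)$ and $G\subseteq[I]^{<\omega}$, where $I$ may also be infinite, define
$$D(A,G):=\{R\subseteq I:(\forall X\in A)\ X\cap R\in\langle G\rangle\}.$$

**Corollary 4.4.** *Let $I$ be finite and let $\delta,p,q$ be as in Theorem 4.3. If $\mu(D(A,G))\ge\|G\|_q+1/4$, then $\operatorname{cost}_p(A)\le8e\delta$.*

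*Proof.* Otherwise Theorem 4.3 applies with some $\eta<1/4$. If $\mathbf R\in D(A,G)$ and $\mathbf X\neq*$, then some $S\in G$ is contained in $\mathbf X\cap\mathbf R$. Hence $\mu(D(A,G))\le\eta+\|G\|_q$, a contradiction. ∎

## 5. The effect of intersections

Write $A\sqcap A:=\{X\cap Y:X,Y\in A\}$. We show that a cheap cover of $A\sqcap A$ at density $q$ produces a cheap cover of $A$ at a density that is polynomial in $1/\ln(1/q)$. Here $I$ may be infinite. When $I$ is finite, every family is analytic.

**Main Lemma 5.1.** *Let $0<\delta\le1/(2e)$, $q\in(0,1/2]^I$ and*
$$0<p_i\le\delta\,\big(240\ln(1/q_i)\big)^{-3}\qquad(i\in I).$$
*If $A\subseteq\mathcal P(I)$ is analytic and $\operatorname{cost}_q(A\sqcap A)<1/4$, then $\operatorname{cost}_p(A)\le8e\delta$.*

*Proof.* Let $G$ cover $A\sqcap A$ with $\|G\|_q<1/4$, and put
$$G':=\{T:(\exists S\in G)\ T\subseteq S\text{ and }q_T\le\sqrt{q_S}\}.$$
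Write $q^4$ for the sequence $\langle q_i^4:i\in I\rangle$. Since $2^{|S|}q_S\le1$,
$$\|G'\|_{q^4}\le\sum_{S\in G}2^{|S|}q_S^2\le\|G\|_q<1/4.$$

For every $R\subseteq I$, either $R$ or $I\setminus R$ belongs to $D(A,G')$. Otherwise there are $X,Y\in A$ such that neither $X\cap R$ nor $Y\setminus R$ is in $\langle G'\rangle$. Choose $S\in G$ with $S\subseteq X\cap Y$. As $q_{S\cap R}\,q_{S\setminus R}=q_S$, one of $S\cap R$ and $S\setminus R$ is in $G'$, a contradiction.

Since $A$ is analytic and $\langle G'\rangle$ is open, $D(A,G')$ is coanalytic, hence measurable. Complementation preserves $\mu$, so $\mu(D(A,G'))\ge1/2$. Choose a compact $K\subseteq D(A,G')$ with $\mu(K)\ge\|G'\|_{q^4}+1/4$, and define
$$A_N:=\{X\subseteq I\cap N:(\forall R\in K)\ X\cap R\in\langle G'\rangle\}\qquad(N<\omega).$$

On the finite ground set $I\cap N$, the set $D(A_N,G'\cap\mathcal P(N))$ contains $\{R\cap N:R\in K\}$, so its measure is at least $\mu(K)$. Corollary 4.4, applied with $q^4$ in place of $q$, gives $\operatorname{cost}_p(A_N)\le8e\delta$. The families $A_N$ increase with $N$, so $\operatorname{cost}_p(\bigcup_NA_N)\le8e\delta$ by Fact 2.2(d).

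Finally, let $X\in A$. The open sets $\{R:X\cap N\cap R\in\langle G'\rangle\}$ increase with $N$, and their union contains $K$. By compactness, $X\cap N\in A_N$ for some $N$. So every cover of $\bigcup_NA_N$ also covers $A$. ∎

A filter satisfies $F\sqcap F=F$, so for filters this lemma can be applied repeatedly.

**Theorem 5.2.** *Let $F$ be an analytic filter with property $B_q$, where $q_n\to0$. If $p_n\ln^3(1/q_n)\to0$, then $F$ has property $B_p$.*

*Proof.* Fix $0<\delta\le1/(2e)$. Choose $m$ such that $p$ and $q$ satisfy the hypotheses of Main Lemma 5.1 on $I:=\omega\setminus m$. The family $A:=F\cap\mathcal P(I)$ is analytic, $A\sqcap A=A$, and $\operatorname{cost}_q(A)=0$. Hence $\operatorname{cost}_p(A)\le8e\delta$. Every $X\in F$ contains the member $X\cap I$ of $A$, so $\operatorname{cost}_p(F)\le8e\delta$. As $\delta$ is arbitrary, Fact 2.2(a) applies. ∎

*Proof of Theorem B.* The implication (1)⇒(2) is trivial, and (2)⇒(3) follows from Theorem 3.2.

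For (3)⇒(1), let $F$ be an analytic filter and put $q^{(j)}_n:=L_j(n)^{-4}$. The family of singletons witnesses that $F$ has property $B_{q^{(0)}}$. For large $n$,
$$q^{(j+1)}_n\ln^3\big(1/q^{(j)}_n\big)=\frac{64}{L_{j+1}(n)},$$
which tends to $0$. By Theorem 5.2 and induction, $F$ has property $B_{q^{(j)}}$ for every $j$. If $p_nL_j(n)$ is bounded, then $p_n\le q^{(j+1)}_n$ for all large $n$, so $F$ has property $B_p$ by Fact 2.2(b). ∎

For finite families we obtain covers, which is more than Theorem C asks for.

**Theorem 5.3.** *For every $j\ge1$ there is $c_j\in(0,1/2]$ with the following property. If $I$ is finite and $A\subseteq\mathcal P(I)$ is a $2^j$-wise intersecting family of sets of size at most $w$, where $w\ge1$, then $\operatorname{cost}_p(A)<1/4$ for $p=c_jL_j(w)^{-3}$.*

*Proof.* Put $\delta:=1/100$, so that $8e\delta<1/4$. We argue by induction on $j$.

For $j=1$, put $q:=1/(8w)$, and choose $c_1$ so that $c_1L_1(w)^{-3}\le\delta(60\ln(8w))^{-3}$ for all $w\ge1$. If $\operatorname{cost}_p(A)\ge1/4$, then Theorem 4.3 applies with $\eta=1/4$ and gives
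$$\mathbb P(\mathbf X\ne*\text{ and }\mathbf X\cap\mathbf R=\emptyset)\ge1-\tfrac14-wq>\tfrac12.$$
So more than half of the subsets of $I$ are disjoint from some member of $A$. Two of these subsets are complementary, and the corresponding members of $A$ are disjoint, a contradiction.

If $A$ is $2^{j+1}$-wise intersecting, then $A\sqcap A$ is $2^j$-wise intersecting. By induction, $\operatorname{cost}_q(A\sqcap A)<1/4$ for $q=c_jL_j(w)^{-3}$. We have $\ln(1/q)\le(3+\ln(1/c_j))L_{j+1}(w)$, so Main Lemma 5.1 gives the conclusion for a suitable $c_{j+1}$. ∎

*Proof of Theorem C.* The lower bound was obtained after Lemma 3.1. For the upper bound, let $j:=\lfloor\log_2r\rfloor$. An $r$-wise intersecting family is $2^j$-wise intersecting. By Theorem 5.3 and Fact 2.2(c), it has no $\kappa$-spread random member with $\kappa\ge L_j(w)^3/c_j$. ∎

## 6. Filters that are not analytic

Definability was used only to measure the set $D(A,G')$ in Main Lemma 5.1. The following variation of Talagrand's construction [Bar92, Thm. 2.8] shows that ZFC does not prove Theorem B with "measurable" in place of "analytic".

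**Theorem 6.1.** *Assume CH, and let $p_n:=1/L_2(n)$. Then there is a null filter without property $B_p$.*

*Proof.* Partition $\omega$ into consecutive intervals $E_k$ with $|E_k|=\lfloor\log_2(k+2)\rfloor$, and put $a_k:=p_{\max E_k}$. Call $X$ *large* if $|X\cap E_k|\,a_k^j\to\infty$ as $k\to\infty$, for every $j$. Since $\max E_k\le(k+2)^2$, the set $\omega$ is large. We need two observations.

First, a $\subseteq^*$-decreasing sequence $\langle X_j:j<\omega\rangle$ of large sets has a large pseudo-intersection. We may assume that the sequence is $\subseteq$-decreasing. Choose increasing $k_j$ such that $|X_j\cap E_k|\,a_k^j\ge j$ for $k\ge k_j$, and take the set that agrees with $X_j$ on $E_k$ for $k_j\le k<k_{j+1}$.

Second, if $X$ is large and $\|G\|_p<\infty$, then some large subset of $X$ contains only finitely many members of $G$. Indeed, choose independently in each $X\cap E_k$ a uniformly random subset of size $\lfloor a_k|X\cap E_k|\rfloor$. The union is large, and it contains a given finite set $S$ with probability at most $p_S$. The Borel–Cantelli lemma gives the claim.

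Enumerate the families $G$ with $\|G\|_p<\infty$ as $\langle G_\alpha:\alpha<\omega_1\rangle$. Using the two observations, construct a $\subseteq^*$-decreasing sequence of large sets $X_\alpha$ such that $X_\alpha$ contains only finitely many members of $G_\alpha$. Together with the cofinite sets, the $X_\alpha$ generate a filter without property $B_p$. Each member of this filter meets all but finitely many $E_k$. Since $\sum_k2^{-|E_k|}=\infty$, the filter is null by the second Borel–Cantelli lemma. ∎

## 7. Open questions

Theorem C does not determine the exact number of logarithms. The first undecided case is $r=3$.

**Question 7.1.** Is $\kappa_r(w)$ bounded by a power of $L_{r-1}(w)$? In particular, is $\kappa_3(w)$ bounded by a power of $\ln\ln w$?

The cube in Theorem 4.3 does not affect Theorem B, but it is probably not optimal.

**Question 7.2.** Does Theorem 4.3 hold with the exponent $3$ replaced by $1$, after changing the constants?

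Finally, we do not know whether the set-theoretic assumption in Section 6 is needed.

**Question 7.3.** Does ZFC prove that some measurable filter fails property $B_p$ for $p_n=1/L_2(n)$?
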